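\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{Mthm}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\lm}{\lambda}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title[Rational functions with a fixed number of poles]
{The Hurwitz Existence Problem for Rational Functions with a Fixed
Number of Poles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the possible branch data of a rational function with
$\ell$ poles and at least $(2\ell)^6$ zeros of multiplicity three or
more: the Riemann--Hurwitz formula and one divisibility inequality are
necessary and sufficient. For three branch points this solves the
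Hurwitz existence problem for every fixed $\ell$, up to a finite
computation. The non-realizable data are those violating the
inequality, together with finitely many linear families that can be
computed from $\ell$. A classification was known for $\ell=1$ (Thom)
and $\ell=2$ (Pakovich).
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

The question of which collections of partitions describe the
ramification of a branched covering goes back to Hurwitz \cite{Hu}.
Over an orientable surface of positive genus the Riemann--Hurwitz
formula is the only constraint \cite{EKS}. Over the sphere there are
further constraints, and no general criterion is known, even for
rational functions with three branch points. A survey is given in
\cite{Pe1}.

One line of work proceeds by the number $\ell$ of poles. Thom
\cite{Th} proved that for polynomials there are no exceptions.
Pakovich \cite{Pa1} solved the problem for Laurent polynomials, that
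is, for $\ell=2$. His exceptions all have three branch points, and they
form six infinite series and one isolated case. Baroni and Petronio
\cite{BP} extended this classification to coverings of any genus. For
$\ell\ge3$ particular families have been treated, see for example
\cite{Pe2,We}, but to our knowledge there has been no classification
for any such $\ell$. The purpose of this paper is to treat all values
of $\ell$ at once.

Two other lines of work should be mentioned. Boccara \cite{Bo} and Song
and Xu \cite{SX} allowed arbitrary zeros and poles, but only one
critical point over each of the remaining branch points. They found
that the inequality \eqref{div} below is then the only obstruction. In
a different direction, Song, Wen and Zhang \cite{SWZ} recently proved
that there are no exceptions in prime degree. A more general conjecture
of Zieve, reduced to three branch points in \cite{LSXYZ}, concerns data
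in which every partition has coprime parts. We make no assumption of
either kind.

Let us fix the terminology. For a partition $\pi$ of $d$, let
$\delta(\pi)$ be $d$ minus the number of parts of $\pi$. A \emph{datum}
of degree $d$ with $\ell$ poles is a collection
$(\pi_1,\dots,\pi_r;\nu)$ of partitions of $d$, where $r\ge2$ and $\nu$
has $\ell$ parts, such that
\begin{equation}\label{RH}
\delta(\pi_1)+\dots+\delta(\pi_r)+\delta(\nu)=2d-2 .
\end{equation}
The partition $(1^d)$ is allowed. The datum is \emph{realizable} if
some rational function of degree $d$ has poles of orders $\nu$ and has
multiplicities $\pi_1,\dots,\pi_r$ over $r$ distinct finite values.
Otherwise it is \emph{exceptional}. By Riemann's existence theorem, a
datum is realizable if and only if there are permutations of these
cycle types that have product $1$ and generate a transitive subgroup of
$S_d$. The $r$ values can then be chosen freely. A datum with $r=2$ is
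called a \emph{passport} and is written $(\lm,\mu;\nu)$.

Let $g=\gcd(\pi_1,\nu)$ be the greatest common divisor of all the parts
of $\pi_1$ and $\nu$. If $f$ realizes the datum and $\pi_1$ lies over
$0$, then $f=F^g$ with $F$ of degree $d/g$. Away from the zeros and
poles, $f$ and $F$ have the same local degrees. This gives the
well-known necessary condition
\begin{equation}\label{div}
\text{no part of }\pi_2,\dots,\pi_r\text{ exceeds }
\frac{d}{\gcd(\pi_1,\nu)} .
\end{equation}

\begin{de}
Write a passport with $\ell$ poles as
\[
\lm=(x_1,\dots,x_m,2^{a_2},1^{a_1}),\quad
\mu=(y_1,\dots,y_n,2^{b_2},1^{b_1}),\quad
\nu=(\nu_1,\dots,\nu_\ell),
\]
where $x_i,y_i\ge3$ and exponents denote repetition. We call
$(a_1,a_2,b_1,b_2,x,y,\nu)\in\N^{4+m+n+\ell}$ a \emph{vector} of the
passport, with $\N=\{0,1,2,\dots\}$. A \emph{linear family} is a set of
passports given, for fixed $m$ and $n$, by the vectors in a set
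$\xi_0+\N\xi_1+\dots+\N\xi_s$, where $s\ge0$ and
$\xi_i\in\N^{4+m+n+\ell}$.
\end{de}

\begin{Mthm}
Let $\ell$ be a positive integer.
\begin{itemize}
\item[(i)] Let $(\pi_1,\dots,\pi_r;\nu)$ be a datum with $\ell$ poles
in which $\pi_1$ has at least $(2\ell)^6$ parts $\ge3$. It is
realizable if and only if it satisfies \eqref{div}.
\item[(ii)] There is a finite list of linear families, computable from
$\ell$, with the following property. A passport $(\lm,\mu;\nu)$ with
$\ell$ poles is exceptional if and only if it belongs to one of these
families, or one of $(\lm,\mu;\nu)$ and $(\mu,\lm;\nu)$ violates
\eqref{div}.
\end{itemize}
\end{Mthm}

For $\ell=2$, the first series of \cite{Pa1} consists of the passports
violating \eqref{div}, and the rest of that list is a union of linear
families. Part (ii) says that the answer has this form for every
$\ell$. We prove that the list is finite and give an algorithm for it,
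but we have not carried out the computation for any $\ell\ge3$.

The theorem is proved in Section~2 by drawing graphs. We start from a
plane tree and close up $\ell-1$ faces along its contour, a device
familiar from the enumeration of planar maps \cite{Sc}. The work lies
in giving these faces exactly the prescribed sizes. The last face is
then completed by a counting argument. Section~3 applies the result to
plane graphs with prescribed degrees and compares it with known
exceptions. Section~4 lists what remains open.

\section{Construction of dessins}

A \emph{dessin} is a connected graph on the sphere, possibly with
multiple edges, in which every edge joins a black vertex to a white
one. The \emph{contour} of a face is the cyclic sequence of corners and
edge sides met in walking around it. The \emph{size} of a face is its
number of black corners, which equals its number of white corners. A
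passport $(\lm,\mu;\nu)$ is realizable if and only if some dessin has
black degrees $\lm$, white degrees $\mu$ and face sizes $\nu$; see
\cite{LZ}.

We write $p$ and $q$ for the numbers of parts of $\lm$ and $\mu$, so
that \eqref{RH} becomes
\begin{equation}\label{euler}
p+q+\ell=d+2 .
\end{equation}
Parts are always counted with multiplicity.

\subsection{Partial dessins}

A \emph{partial dessin} for $(\lm,\mu;\nu)$ is a bicoloured graph in
the plane, not necessarily connected, whose black and white vertices
are labelled by parts of $\lm$ and $\mu$ respectively. Each part is
used at most once, and the degree of a vertex is at most its label. A
vertex is \emph{open} if its degree is smaller than its label.

\begin{lem}\label{lem-tree}
Let $x_i,y_i\in\N$ for $1\le i\le n$, where $n\ge2$. Suppose that
$\sum x_i=\sum y_i=n-1$ and that $x_i+y_i\ge1$ for all $i$. Then there
is an oriented tree on $\{1,\dots,n\}$ in which $i$ has out-degree
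$x_i$ and in-degree $y_i$.
\end{lem}

\begin{proof}
The case $n=2$ is clear, so let $n\ge3$. The numbers $x_i+y_i$ add up
to $2n-2$, so one of them is $1$ and one of them is at least $2$. By
symmetry assume $(x_i,y_i)=(1,0)$. There is a $j$ with $y_j\ge1$ and
$x_j+y_j\ge2$, since otherwise all the other $n-1$ pairs would be
$(0,1)$. Remove $i$, lower $y_j$ by one, apply induction, and add the
arrow $i\to j$.
\end{proof}

\begin{lem}\label{lem-compl}
Let $G$ be a partial dessin such that
\begin{itemize}
\item[(a)] every component of $G$ has an open vertex;
\item[(b)] every open vertex lies on the unbounded face;
\item[(c)] $G$ has $\ell-1$ bounded faces, and their sizes are the
parts of $\nu$ with one part omitted.
\end{itemize}
Then $G$ extends to a dessin realizing $(\lm,\mu;\nu)$.
\end{lem}

\begin{proof}
Add the unused parts of $\lm$ and $\mu$ as isolated vertices in the
unbounded face. Suppose that there are now $n$ components and $E$
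edges. Euler's formula reads $p+q-E+\ell-1=n$, so $d-E=n-1$ by
\eqref{euler}. Let $x_i$ (resp.\ $y_i$) be the sum of label minus
degree over the black (resp.\ white) vertices of the $i$-th component.
Then $\sum x_i=\sum y_i=d-E=n-1$. By (a) we have $x_i+y_i\ge1$, and in
particular $n\ge2$.

Take the tree of Lemma~\ref{lem-tree}. For each arrow $i\to j$, join an
open black vertex of the $i$-th component to an open white vertex of
the $j$-th, using corners of the unbounded face. Each such edge joins
two disjoint plane graphs. It merges their outer faces and leaves the
bounded faces unchanged. In the end the graph is connected and every
degree equals its label. The face sizes add up to $d$, so the size of
the unbounded face is the omitted part.
\end{proof}

From now until the end of Section~\ref{sec-lin} we assume $\ell\ge2$.
We number the parts of $\nu$ so that $\nu_\ell$ is the largest. Then
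\begin{equation}\label{room}
\nu_1+\dots+\nu_{\ell-1}\le d-d/\ell .
\end{equation}
We use the constants
\[
T=6\ell^3,\qquad R=3\ell T=18\ell^4,\qquad K=2\ell R=36\ell^5,
\]
and we denote by $t$ the number of parts $\ge2$ of $\mu$.

\subsection{Many critical points over both values}

In this subsection $t\ge T$, and $\lm$ has at least $3\ell^3$ parts
$\ge3$.

\begin{lem}\label{lem-big}
There is a partial dessin $\Gamma_0$ with the following properties. It
is a tree without open vertices, it has at least $d-d/\ell-\ell+1$
edges, and it leaves unused at least $2\ell^2$ parts $\ge3$ of $\lm$
and at least $2\ell^2$ parts $\ge2$ of $\mu$.
\end{lem}

\begin{proof}
Append $\ell-1$ \emph{auxiliary} parts equal to $1$ to each of $\lm$
and $\mu$. Together with the partition $(d+\ell-1)$ this gives a
passport with one pole. Put $N=3\ell^3$. Take black vertices $b_i$ with
labels $\ge3$ and white vertices $w_i,u_i$ with labels $\ge2$, for
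$1\le i\le N$. Draw the path $w_1b_1w_2b_2\cdots w_Nb_N$ and the edges
$b_iu_i$. By Lemma~\ref{lem-compl} this graph extends to a tree
realizing the new passport.

Deleting the edges $b_iw_{i+1}$ splits the tree into subtrees
$B_1,\dots,B_N$, with $w_i,b_i,u_i\in B_i$. Among
$B_2,\dots,B_{N-1}$, at least $N-2\ell\ge2\ell^3$ contain no auxiliary
leaf. These have at most $p+q\le d$ vertices in total. Select the
$2\ell^2$ smallest of them. The selected subtrees have at most $d/\ell$
vertices in total.

Assign a different selected subtree $B_i$ to each of the $2\ell-2$
auxiliary leaves. If the leaf is white, cut off the branch of $B_i$
rooted at $u_i$. If it is black, cut off a branch hanging from $u_i$
away from $b_i$; one exists because $u_i$ has degree at least $2$. In
both cases put the branch in the place of the leaf. Now discard what is
left of the selected subtrees, and join the other $B_i$ in their order
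by edges $b_iw_j$.

The result $\Gamma_0$ is a tree without auxiliary leaves, and every
degree equals its label. It has at least $p+q-d/\ell$ vertices, which
gives the bound on the edges. It does not contain $b_i$ or $w_i$ for
selected $i$.
\end{proof}

\begin{prop}\label{prop-A}
If $t\ge T$ and $\lm$ has at least $3\ell^3$ parts $\ge3$, then the
passport is realizable.
\end{prop}

\begin{proof}
We enlarge $\Gamma_0$. Every new black vertex gets an unused label
$\ge3$, and every new white vertex an unused label $\ge2$.

Let $J$ be the set of $j<\ell$ with $\nu_j>2\ell$. The contour of
$\Gamma_0$ has as many white corners as $\Gamma_0$ has edges. By
\eqref{room} and Lemma~\ref{lem-big}, we can choose disjoint runs of
$\nu_j-2\ell$ consecutive white corners, one run for each $j\in J$, and
one more white corner $c$ outside all the runs.

For each run, mark the edge side by which the contour arrives at its
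first corner and the edge side by which the contour leaves its last
corner. Also mark the side arriving at $c$. The marked sides are
distinct, and there are at most $2\ell-1$ of them. For each marked
side, subdivide the underlying edge by a new pair of adjacent vertices,
one black and one white. If both sides of an edge are marked, the two
pairs are inserted in either order.

Let $I_j$ be the interval of the new contour that contains the $j$-th
run and ends at the two new black vertices belonging to this run, on
their marked sides. The intervals $I_j$ are disjoint. In each inserted
pair, the black vertex is the one closer to the white end of the
original edge. Hence every new white vertex has a corner outside all
the intervals, namely the corner on its own marked side. It follows
that $I_j$ contains $\nu_j-2\ell+s_j$ white corners, where
$0\le s_j\le2\ell-1$.

Join the two ends of $I_j$ by a new path running alongside $I_j$, with
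$2\ell-s_j\ge1$ white and $2\ell-s_j-1$ black inner vertices. This cuts
off a face of size $\nu_j$. Take the face containing $c$ as the
unbounded one. In it draw, for each $j<\ell$ outside $J$, a separate
cycle of length $2\nu_j$.

We have used at most $(\ell-1)(2\ell+2)+1<2\ell^2$ new vertices of each
colour. The new black vertices have degree at most $3$, and the new
white ones have degree $2$. All of them lie on the unbounded face, and
no old vertex is open. The black vertex inserted before $c$ is open,
and so are the black vertices of the separate cycles. Thus
Lemma~\ref{lem-compl} applies.
\end{proof}

\subsection{Combs}\label{sec-comb}

In Sections~\ref{sec-comb}--\ref{sec-equal} we assume $t<T$ and $p>R$.
By \eqref{euler},
\begin{equation}\label{excess}
\sum_i(\mu_i-1)=d-q=p+\ell-2 .
\end{equation}
Call a part $\mu_i\ge2\ell+3$, or the vertex it labels, a \emph{hub}
of \emph{capacity} $\mu_i-2\ell-2$. A \emph{reserve} is a collection of
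parts of $\lm$ that has sum at most $d/\ell$ and contains at least $R$
parts $\ge2$. In these subsections a \emph{leaf} is a white vertex with
label $1$.

\begin{lem}\label{lem-supply}
The total capacity of the hubs is at least $p-R$. In particular there
is a hub. Moreover, suppose that a collection of parts of $\lm$ omits
at least $\ell+T$ parts $\ge2$. Then $\mu$ has enough parts equal to
$1$ to give $k-1$ leaves to every part $k$ of the collection.
\end{lem}

\begin{proof}
A hub contributes its capacity plus $2\ell+1$ to \eqref{excess}. Any
other part $\ge2$ contributes at most $2\ell+1$. Since
$(2\ell+1)t\le R$, the first claim follows. The number of parts $1$ of
$\mu$ is $q-t=d-p-\ell-t+2$, while the number of leaves required is at
most $d-p-\ell-T$.
\end{proof}

A \emph{star} of size $k$ at a white vertex $v$ is a black vertex with
label $k$, joined to $v$ and to $k-1$ leaves. Hanging it in a corner at
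$v$ increases the size of the corresponding face by $k$.

Given a reserve, we build a \emph{comb} as follows. Place the hubs
$v_1,\dots,v_h$ from left to right on a horizontal line. Join
consecutive hubs through a black vertex, called a \emph{connector},
whose label is a reserved part $\ge2$. Draw every non-reserved part of
$\lm$ as a star above the line, so that the number of stars at a hub
does not exceed its capacity. This is possible by
Lemma~\ref{lem-supply}.

Walk along the upper side of the comb from left to right, and number
the white corners $0,1,\dots,L$. We call these numbers
\emph{positions}. Each is a \emph{hub position} or a \emph{leaf
position}, and consecutive positions are separated by one black corner.
Between two successive hub positions lies a star or a connector, and
the difference of the two positions is called its \emph{length}. A star
of size $k$ has length $k$, and a connector initially has length $1$.
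Thus $L\ge d-d/\ell$.

Faces will be created by two operations.
\begin{itemize}
\item[(F)] \emph{Folding.} Let $P'$ be the position of the previous
fold, with $P'=0$ before the first one. Let $P>P'$ be a leaf position.
Delete the leaf at $P$, and prolong its edge over everything on its
left until it enters $v_1$ from the left. This cuts off a face of size
$P-P'$ that has a corner at $v_1$. The black degrees do not change, and
neither does the contour beyond $P$.
\item[(L)] \emph{Adding a loop.} Let $k$ be a reserved part and
$1\le y<k$. Below the line, join a black vertex with label $k$ to a hub
by two edges, and give it $y-1$ leaves between these edges. This
creates a face of size $y$ that has a corner at the hub.
\end{itemize}

\begin{rem}\label{rem-check}
The next two constructions create $\ell-1$ faces. Each face uses at
most one new reserved part, and adds at most two edges at any hub
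beyond the stars assigned to that hub. In the comb, the degree of a hub
is at most its label minus $2\ell$, so all hubs stay open. At least
$R-T-\ell\ge\ell+T$ reserved parts $\ge2$ stay unused, so there are
enough leaves by Lemma~\ref{lem-supply}. The graph stays connected, and
every open vertex keeps a corner on the unbounded face below the line.
To apply Lemma~\ref{lem-compl} it will therefore suffice to obtain the
face sizes $\nu_1,\dots,\nu_{\ell-1}$.
\end{rem}

\subsection{Zeros of unequal multiplicities}

\begin{prop}\label{prop-B}
Suppose that $t<T$ and that, for every integer $k$, at least $K$ parts
of $\lm$ differ from $k$. Then the passport is realizable.
\end{prop}

\begin{proof}
Take a maximal collection of disjoint pairs of unequal parts of $\lm$.
The unpaired parts are all equal, so there are at least $K/2=\ell R$
pairs. The $R$ pairs with the smallest sums form a reserve. Set aside
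one of them for each $j<\ell$, and build a comb with connectors taken
from the other reserved pairs.

We treat $j=1,\dots,\ell-1$ in turn. Let $k<k'$ be the $j$-th pair. If
$\nu_j\le k$, add a loop of size $\nu_j$ at $v_1$ with label $k'$.
Otherwise put $P=P'+\nu_j$. No step advances $P'$ by more than the size
of its face, and no step decreases $L$. Hence $P\le L$ by \eqref{room}.

If $P$ is a leaf position, fold there. If not, let $e$ be the length of
the star or connector that ends at $P$.

Suppose that $e>k$. Then $P-k$ is a leaf position, and $P-k>P'$. Fold
at $P-k$, and hang a star of size $k$ at $v_1$ in the new face.

Suppose that $e\le k$. Then $P-e$ is a hub position, and $P-e>P'$. Hang
a star of size $k'$ in the corner $P-e$ and renumber the later
positions. Since $e<k'$, the position $P$ is now a leaf of this star.
Fold there.

In every case the new face has size $\nu_j$. We conclude by
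Remark~\ref{rem-check}.
\end{proof}

\subsection{Zeros of almost constant multiplicity}\label{sec-equal}

It remains to consider the following situation:
\begin{equation}\label{reg}
\begin{gathered}
t<T,\quad \lm\text{ has }a\ge\ell(R+K)\text{ parts equal to some }
k\ge3,\\
\text{and }\lm\text{ has fewer than }K\text{ other parts.}
\end{gathered}
\end{equation}

\begin{prop}\label{prop-C}
If \eqref{reg} holds and there are at least two hubs, then the passport
is realizable.
\end{prop}

\begin{proof}
Reserve $R$ parts equal to $k$ and all the parts smaller than $k$.
Their sum is at most $(R+K)k\le ak/\ell\le d/\ell$. Only reserved parts
equal to $k$ will be used, both for connectors and for faces.

Let $v_1$ be a hub of least capacity. The other hubs have total
capacity at least $(p-R)/2\ge K$. So we can build the comb with all
stars at $v_1$ of size $k$. At each other hub we put the stars of size
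$k$ to the left of the larger stars. Detach the stars at $v_1$, say $f$
in number, and keep them for later use at $v_1$. Number the positions
after this is done. Then $L+kf\ge d-d/\ell$.

For $j<\ell$ write $\nu_j=km_j+y_j$ with $1\le y_j\le k$. Choose a
maximal subset $J\subset\{1,\dots,\ell-1\}$ with
$\sum_{j\in J}m_j\le f$, and put $f'=f-\sum_{j\in J}m_j$. For
$j\notin J$ we have $m_j>f'$, hence $\nu_j>k(f'+1)$. Put
$n_j=\nu_j-kf'$ for the first $j\notin J$, and $n_j=\nu_j$ for the
other $j\notin J$. By \eqref{room},
\begin{equation}\label{nj}
n_j>k,\qquad \sum_{j\notin J}n_j\le L .
\end{equation}

\emph{Step 1: the faces with $j\notin J$.} We create faces of sizes
$n_j$ in turn. Put $P=P'+n_j$. Each step will decrease $L-P'$ by at
most $n_j$, so $P\le L$ by \eqref{nj}. If $P$ is a leaf position, fold
there. Otherwise there are three cases.

(1) Some connector lies entirely between $P'$ and $P$. Take the last
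one. It has length $1$, because a connector is lengthened only when the
next fold is made beyond its left end. Give it one leaf on its upper
side, which is allowed since $k\ge3$, and renumber the positions. If
the connector ended at $P$, then the new leaf is at position $P$.
Otherwise a star of length at least $k$ ended at $P$, and its last leaf
is now at position $P$. Fold at $P$.

For the first $j\notin J$ we have $P'=0$, and the first connector lies
between the positions $0$ and $1$. So this face is always made by a
fold. In the next two cases $P'$ is therefore the position of a former
leaf. Since $n_j>k$, the piece ending at $P$ is then a star, say at
$v_i$.

(2) There is no such connector, and the star has size greater than $k$.
Then $P-k>P'$ is a leaf position. Fold there, and hang a reserved star
of size $k$ at $v_1$ in the new face.

(3) There is no such connector, and the star has size $k$. Then all the
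stars at $v_i$ on its left also have size $k$. The position $P'$ lies
inside one of them, or inside the connector preceding $v_i$, which then
has length $2$. So $n_j=y+km$ with $1\le y<k$, and the last $m$ stars
before $P$ lie entirely beyond $P'$. Add a loop of size $y$ at $v_i$,
move these $m$ stars into it, and renumber the positions.

In each case the new face has size $n_j$. If there is any $j\notin J$,
hang $f'$ of the detached stars at $v_1$ in the first face. Now the
faces have sizes $\nu_j$, $j\notin J$.

\emph{Step 2: the faces with $j\in J$.} For each such $j$ we create a
face of size $y_j$ with a corner at $v_1$, and hang $m_j$ of the
detached stars in it. If $y_j<k$, we add a loop at $v_1$.

Suppose that $y_j=k$. Let $c$ be the lowest of the black vertices
joining $v_1$ and $v_2$; initially it is the first connector. It has
$x\in\{1,2\}$ corners on its upper side and one on its lower side. Give
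it $k-x-1$ leaves on the lower side. It is then no longer open, and it
has $k-x$ lower corners. Immediately below it draw a new black vertex
with label $k$, joined to $v_1$ and $v_2$, with $x-1$ leaves on its
upper side. The face between the two has size $(k-x)+x=k$. The new
vertex takes over the role of $c$.

All $\ell-1$ faces now have the required sizes, and
Remark~\ref{rem-check} applies.
\end{proof}

The inequality \eqref{div} matters only when there is a single hub.
Here we use Boccara's theorem, which is also the case $l=1$ of
\cite[Theorem~1.1]{SX}.

\begin{lem}[\cite{Bo}]\label{lem-boc}
Let $\lm$ and $\nu$ be partitions of $d$ with $p$ and $\ell$ parts. If
$m=p+\ell-1$ satisfies $2\le m\le d/\gcd(\lm,\nu)$, then the passport
$(\lm,(m,1^{d-m});\nu)$ is realizable.
\end{lem}

\begin{prop}\label{prop-D}
Suppose that \eqref{reg} holds, that $\mu_1$ is the only hub, and that
$\mu_1\le d/g$, where $g=\gcd(\lm,\nu)$. Then the passport is
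realizable.
\end{prop}

\begin{proof}
Let $\mu_2,\dots,\mu_t$ be the other parts $\ge2$. Their sum is at most
$(2\ell+2)T\le R$. Put $e=\sum_{i=2}^t(\mu_i-1)$ and $m=p+\ell-1$. Then
$t-1\le e\le R$, and $\mu_1=m-e$ by \eqref{excess}. Note that $g$
divides $k$.

Suppose first that $g<k$. Then $k/g\ge2$, so $d/g\ge p+a\ge m$. By
Lemma~\ref{lem-boc} there is a dessin with passport
$(\lm,(m,1^{d-m});\nu)$. Let $v$ be its white vertex of degree $m$.
Every black vertex is adjacent to $v$, so at most $m-p=\ell-1$ of them
are joined to $v$ more than once. Hence there are at least
$a-\ell+1\ge\ell(R+1)$ stars of size $k$ at $v$, and some face contains
$e+1$ of them.

Take this face as the unbounded one, delete these $e+1$ stars, and give
$v$ the label $\mu_1$. Then $v$ has degree $\mu_1-1$, and it is the
only open vertex. The number of leaves left is $d-m-(e+1)(k-1)$. This
is at most $d-m-t+1$, which is the number of parts $1$ of $\mu$. So we
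have a partial dessin for $(\lm,\mu;\nu)$, and Lemma~\ref{lem-compl}
applies.

Suppose now that $g=k$. As in \cite[Theorem~1.2]{SX}, we construct a
$k$-th root of the required function. Put $d'=d/k$, and let $\lm'$ and
$\nu'$ be obtained by dividing all the parts of $\lm$ and $\nu$ by $k$.
The partition $\lm'$ has $a>R$ parts equal to $1$. Replace
$\mu_2+\dots+\mu_t$ of them by the parts $\mu_2,\dots,\mu_t$. The
resulting partition $\lm''$ has $p-e$ parts, and one of them is still
$1$. Since $\mu_1=(p-e)+\ell-1\le d'$, Lemma~\ref{lem-boc} gives
permutations $\alpha,\beta,\gamma$ of types $\lm''$,
$(\mu_1,1^{d'-\mu_1})$, $\nu'$ that have product $1$ and generate a
transitive group.

Write $\alpha=\alpha_1\alpha_2$, where $\alpha_2$ consists of cycles of
$\alpha$ of lengths $\mu_2,\dots,\mu_t$ and $\alpha_1$ has type $\lm'$.
By Riemann's existence theorem there is a rational function $F$ whose
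multiplicities over $0$, $\exp(2\pi\mathrm{i}/k)$, $1$, $\infty$ are
the cycle types of $\alpha_1,\alpha_2,\beta,\gamma$, and which is
unramified elsewhere. Then $F^k$ has multiplicities $\lm,\mu,\nu$ over
$0,1,\infty$.
\end{proof}

\subsection{Linear families}\label{sec-lin}

A subset of $\N^s$ is \emph{definable} if it is described by a
first-order formula in the natural numbers with addition and order.
Ginsburg and Spanier \cite{GS} proved that every definable set is a
finite union of sets $\xi_0+\N\xi_1+\dots+\N\xi_u$, and that such a
representation can be computed from the formula.

\begin{prop}\label{prop-lin}
Fix $\ell\ge2$ and $m,n\ge0$. Consider the passports with $\ell$ poles
in which $\lm$ has exactly $m$ and $\mu$ has exactly $n$ parts $\ge3$.
The exceptional ones form finitely many linear families, computable
from $\ell,m,n$.
\end{prop}

\begin{proof}
The vectors of all these passports form a definable set. So it suffices
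to write down a formula for the vectors of the realizable ones.

If $m=n=0$, a dessin with at least two faces is a cycle. The condition
is then $\ell=2$, $a_1=b_1=0$ and $\nu_1=\nu_2$.

Let $m+n\ge1$, and call the vertices of degree $\ge3$ \emph{nodes}. A
dessin is a union of paths whose inner vertices have degree $2$. Such a
path is a \emph{link} if both its ends are nodes, and a \emph{leg} if
it joins a node to a vertex of degree $1$. Delete the legs and regard
each link as a single edge. We get a connected graph $S$ on the sphere,
possibly with loops, that has $m+n$ coloured vertices, $\ell$ faces and
$m+n+\ell-2$ edges. With vertices and faces numbered, there are
finitely many such graphs, and they can be listed.

Fix $S$. A dessin that reduces to $S$ gives the following numbers:
\begin{itemize}
\item for each edge of $S$, the length of the link, which is positive,
and is even exactly when the two ends have the same colour;
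\item for each corner $c$ of $S$, the numbers $o_c$ and $e_c$ of legs
of odd and even length in $c$, and the number $z_c\in\N$ for which
their total length is $o_c+2e_c+2z_c$; here $z_c=0$ if $o_c+e_c=0$.
\end{itemize}
Conversely, any numbers satisfying these conditions come from a dessin
that reduces to $S$, provided that they give each node degree at least
$3$.

The degrees of the nodes, the numbers $2\nu_j$, $a_1$ and $b_1$, and
the degree $d$ are affine functions of these numbers with integer
coefficients. So are $2a_2=d-a_1-\sum x_i$ and $2b_2=d-b_1-\sum y_i$.
Hence the vectors arising from $S$ are described by an explicit
existential formula. The disjunction over all $S$ is the formula we
need.
\end{proof}

\subsection{Proof of Main Theorem}

To pass from three branch points to more, we use the following fact
from \cite[Section~4]{EKS}. We include its short proof.

\begin{lem}\label{lem-merge}
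Let $\pi,\pi'$ be partitions of $d$ with
$\delta(\pi)+\delta(\pi')\le d-1$. Then there are permutations of types
$\pi$ and $\pi'$ whose product has a type $\pi''$ with
$\delta(\pi'')=\delta(\pi)+\delta(\pi')$.
\end{lem}

\begin{proof}
We may assume that neither partition is $(1^d)$. Together they have
more than $d$ parts, so one of them, say $\pi'$, has a part $1$. Delete
this part, lower a part $\ge2$ of $\pi$ by one, and apply induction on
$d$. Then insert a new point into the shortened cycle of the first
permutation, and let the second permutation fix it. The number of
cycles of the product does not change.
\end{proof}

Condition \eqref{div} was shown to be necessary in Section~1. For
$\ell=1$ every datum is realizable \cite{Th}, so both assertions hold.
Let $\ell\ge2$.

We first prove (i) for a passport $(\lm,\mu;\nu)$ that satisfies
\eqref{div} and in which $\lm$ has at least $64\ell^6$ parts $\ge3$. If
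$t\ge T$, apply Proposition~\ref{prop-A}. Suppose that $t<T$. Either
Proposition~\ref{prop-B} applies, or fewer than $K$ parts of $\lm$
differ from some $k$. In the latter case $k\ge3$, and the number of
parts equal to $k$ is at least
\[
64\ell^6-36\ell^5\ \ge\ 46\ell^6\ \ge\ 18\ell^5+36\ell^6=\ell(R+K).
\]
Thus \eqref{reg} holds, and Proposition~\ref{prop-C} or
Proposition~\ref{prop-D} applies.

Now let $r$ be arbitrary, put $\lm=\pi_1$, and let $p$ be its number of
parts. By \eqref{RH},
\[
\delta(\pi_2)+\dots+\delta(\pi_r)=p+\ell-2 .
\]
We claim that there are permutations of types $\pi_2,\dots,\pi_r$ whose
product has a type $\mu$ such that $(\lm,\mu;\nu)$ is a passport
satisfying \eqref{div}.

Suppose that $\gcd(\lm,\nu)=1$. Then \eqref{div} holds for any $\mu$.
As $d-p\ge\ell$, we have $p+\ell-2\le d-1$, and the claim follows by
repeated use of Lemma~\ref{lem-merge}.

Suppose that $\gcd(\lm,\nu)\ge2$. Then
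$d\ge2p+64\ell^6\ge2(p+\ell-2)$. A permutation of type $\pi_i$ moves at
most $2\delta(\pi_i)$ points, so we can choose the permutations with
disjoint supports. The parts $\ge2$ of $\mu$ are then those of
$\pi_2,\dots,\pi_r$, and \eqref{div} is inherited. This proves the
claim.

By the case $r=2$, there is a transitive triple of types $\lm,\mu,\nu$
with product $1$. Factor its second member into permutations of types
$\pi_2,\dots,\pi_r$. This realizes the datum and proves (i).

Finally, let $(\lm,\mu;\nu)$ be an exceptional passport that satisfies
\eqref{div} in both orders. By (i), each of $\lm$ and $\mu$ has fewer
than $(2\ell)^6$ parts $\ge3$. So the families given by
Proposition~\ref{prop-lin} for all $m,n<(2\ell)^6$ form the list
required in (ii). \hfill$\Box$

\section{Relation to plane graphs and to known exceptions}

A classical case of the Hurwitz problem asks for a connected plane
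graph, with loops and multiple edges allowed, whose vertex degrees and
face degrees are both prescribed; see \cite{Pa2} for a recent account.
If there are $n$ edges, the two lists of degrees are partitions of $2n$
with $n+2$ parts in total.

\begin{cor}\label{cor-graph}
Let $\lm$ and $\nu$ be partitions of $2n$ with $n+2$ parts in total.
Suppose that $\nu$ has $\ell$ parts and that $\lm$ has at least
$4\ell^3$ parts $\ge3$. Then there is a connected plane graph with
vertex degrees $\lm$ and face degrees $\nu$.
\end{cor}

\begin{proof}
Placing a white vertex on every edge identifies such graphs with the
dessins of the passport $(\lm,(2^n);\nu)$. We have
$2n\ge3\cdot4\ell^3$, so $n\ge6\ell^3$. Apply
Proposition~\ref{prop-A}, or Thom's theorem if $\ell=1$.
\end{proof}

The passports that violate \eqref{div} are easy to list. Let $\mu_1$ be
the largest part of $\mu$, and let $g=\gcd(\lm,\nu)$. By
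\eqref{excess}, the inequality $\mu_1>d/g$ is equivalent to
\begin{equation}\label{fail}
\sum_i\Big(\frac{\lm_i}{g}-1\Big)+\sum_{i\ge2}(\mu_i-1)\le\ell-2 .
\end{equation}
So all but at most $\ell-2$ parts of $\lm$ equal $g$, and all but at
most $\ell-1$ parts of $\mu$ equal $1$. For $\ell=2$ this is the first
series of \cite{Pa1}.

\begin{cor}
For fixed $\ell$, the number of exceptional passports of degree $d$
with $\ell$ poles is bounded by a polynomial in $d$.
\end{cor}

\begin{proof}
By the Main Theorem and \eqref{fail}, each of $\lm$ and $\mu$ has a
bounded number of distinct parts. The passport is therefore determined
by a bounded number of integers not exceeding $d$.
\end{proof}

\begin{rem}\label{rem-sharp}
Parts equal to $2$ cannot be counted in part (i) of the Main Theorem.
The passport $((2^n),(2^n);(s,2n-s))$ satisfies \eqref{div} for
$n\ge2$, but it is exceptional unless $s=n$ \cite{EKS}.

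Nor can $(2\ell)^6$ be replaced by a function that grows more slowly
than $2\ell$. We recall an orbifold argument from \cite{PP}. The
passport
\[
\big((3^{2\ell-1},1^3),\,(2^{3\ell});\,(6^{\ell})\big)
\]
satisfies \eqref{div}. A realization would be a covering
$S^2(3,3,3)\to S^2(2,3,6)$ of Euclidean orbifolds of degree $6\ell$.
The translation lattice of the first would be an ideal of index $3\ell$
in the Eisenstein integers, so that $3\ell=x^2+xy+y^2$ for some
integers $x,y$. This is impossible when $\ell\equiv2\pmod4$. For
$\ell=2$ it is the isolated exception of \cite{Pa1}.
\end{rem}

\section{Conclusions and remarks}

Once a rational function is required to have many zeros of multiplicity
at least three, compared with its number of poles, the only obstruction
to its existence beyond the Riemann--Hurwitz formula comes from
extracting a root. For three branch points and any fixed number of
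poles, all the other exceptions fall into finitely many linear
families.

Three questions are left open. The first is the true threshold in part
(i). Remark~\ref{rem-sharp} gives a linear lower bound, and our upper
bound has degree six. Part of the loss comes from putting all the
unused vertices into a single face.

The second is to write out the list in part (ii) for $\ell=3$. With the
present threshold the algorithm of Proposition~\ref{prop-lin} is far
from practical.

The third concerns more than three branch points. There we have proved
the criterion (i), but we have not classified the data in which every
$\pi_i$ has few parts $\ge3$. For $\ell=2$ all data with at least four
nontrivial partitions are realizable \cite{Pa1}.

\end{document}
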